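\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{2-frieze patterns and the cross product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Morier-Genoud, Ovsienko and Tabachnikov:
closed 2-frieze patterns correspond to difference equations with trivial monodromy,
and double zig-zags are cluster charts on the space of these patterns.
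Both follow from writing a 2-frieze as the table of scalar products of a sequence of
vectors, each of which is the cross product of its two neighbours.
Only vector algebra in dimension three is used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The space $\F_n$ of closed 2-frieze patterns is a combinatorial model for the moduli space
of $n$-gons in 3-space. It is described by the two main results of \cite{MOT},
a criterion for a pattern to be closed and a construction of cluster coordinates.
These are Theorems 1 and 2 of that paper, and we prove both.
Its third theorem, on connected sums, is not considered here.

The idea is to start from the relation
$$
E_{k-1}\times E_{k+1}=E_k .
$$
The scalar products of such vectors form a 2-frieze, and the frieze is closed exactly
when the sequence is periodic.
Given $E_{k-1}$ and $E_k$, the relation leaves one degree of freedom for $E_{k+1}$,
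and one entry of the frieze removes it.
Reading the entries of a double zig-zag from top to bottom, we therefore rebuild the sequence,
\emph{one vector for each coordinate}, and we only ever divide by a coordinate already read.

\subsection{Earlier proofs}

In \cite{MOT}, the criterion is reached through a determinant formula proved by
Dodgson condensation, four recurrences along diagonals, a periodicity statement and
the dual difference equation. Here both implications come at once from comparing
two vectors in one basis.
The analogous criterion for tame $\mathrm{SL}_k$-friezes is proved in \cite{MOST};
see \cite{BFGST} for a treatment of these friezes by Pl\"ucker relations.

The coordinates are obtained in \cite{MOT} from the Laurent phenomenon for cluster
algebras \cite{FZ}, as are the toric charts on Grassmannians in \cite{Sco}.
For two adjacent columns, the Laurent property also follows from the network solution
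of $T$-systems with walls \cite{DK}.
These theories prove more than is needed: the first treats all clusters,
and the second gives positive coefficients.
We replace them by the single formula~\eqref{Add}.

\subsection{Sources of the method}

The vertices and sides of a polygon are interlaced, and handled by cross and scalar products,
in the work of Schwartz \cite[Section 3]{Sch}.
The same operations produce cluster variables in \cite{FP}.
Our formula \eqref{Gram} for the entries is equivalent to \cite[Lemma 4.1]{MOT},
where it is a consequence of the determinant formula; we prove it directly.
Tabachnikov \cite{Tab} uses the Lagrange identity to relate the rule for
\emph{continuous} 2-friezes to dual curves, and our verification of the frieze rule
is the discrete form of that computation.

Recovering a frieze from a path that crosses it is an old idea.
For a diagonal of a classical frieze it goes back to Coxeter \cite{Cox},
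see \cite[Section 1.5]{MG}, and for Heronian friezes see \cite{FS}.
The positivity argument and the interpretation of zig-zag moves as mutations
are those of \cite{MOT}. We write them out in full, with one rule for the quiver
in place of a list of cases.
We have not found the reconstruction in Section \ref{ZigSec} in the literature.

\section{Definitions and main results}

\subsection{Algebraic and numerical friezes}

We consider arrays $f(r,k)$, with rows $r\geq-2$ and columns $k\in\Z$, that begin with
\begin{equation}\label{Top}
f(-2,k)=f(-1,k)=0,\qquad f(0,k)=1,\qquad f(1,k)=c_k,
\end{equation}
and satisfy, for $r\geq-1$, the \emph{2-frieze rule}
\begin{equation}\label{Rule}
f(r,k)=f(r,k-1)\,f(r,k+1)-f(r-1,k)\,f(r+1,k).
\end{equation}
The entry $v_{i,j}$ of \cite{MOT} is $f(i-j+1,\,i+j)$.

When the $c_k$ are independent variables, there is exactly one such array,
the \emph{algebraic} 2-frieze, and its entries are polynomials.
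This is part of Proposition \ref{GramProp} below.
As in \cite{MOT}, a \emph{numerical} 2-frieze is an evaluation of the algebraic one
at real or complex numbers $c_k$.

A numerical 2-frieze is \emph{closed of width $n-4$}, where $n\geq4$, if row $n-3$ consists of
$1$'s and rows $n-2$ and $n-1$ consist of $0$'s.
Let $\F_n$ be the set of these friezes, and let $\F_n^0$ be the subset where
rows $1,\ldots,n-4$ are real and positive.

\subsection{Closed 2-friezes and difference equations}

Put $a_i=c_{2i}$ and $b_i=c_{2i-1}$, and consider the equation
\begin{equation}\label{Recur}
V_i=a_iV_{i-1}-b_iV_{i-2}+V_{i-3}.
\end{equation}
If the frieze is \emph{$2n$-periodic}, that is, $c_{k+2n}=c_k$ for all $k$,
then the shift by $n$ acts on the 3-dimensional space of solutions.
This operator is the \emph{monodromy} $M$.

\begin{thm}[\cite{MOT}]\label{One}
A numerical 2-frieze is closed of width $n-4$ if and only if it is
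$2n$-periodic and $M=\Id$.
\end{thm}

\noindent
The proof is in Section \ref{OneSec}.
Thus $\F_n$ is an algebraic subvariety of $\C^{2n}$,
on which every entry is a regular function.

\subsection{Cluster structure}

A \emph{seed} is a quiver without loops or 2-cycles whose vertices carry
algebraically independent rational functions. These functions form its \emph{cluster}.
The \emph{mutation} at a vertex $t$ replaces $t$ by
$$
\frac1t\Big(\prod_{s\to t}s+\prod_{t\to s}s\Big),
$$
adds an arrow $s\to s'$ for each path $s\to t\to s'$, reverses the arrows at $t$,
and cancels 2-cycles. It is an involution \cite{FZ}.

Let $n\geq5$ and $m=n-4$. For $1\leq r\leq m$, let $x_r,y_r$ be the entries of row $r$ in
columns $0$ and $1$, with $x_r$ on the left for odd $r$ and on the right for even $r$.
The initial seed is the following ladder $\Qc$, whose squares are oriented cycles:
$$
\xymatrix@R=16pt{
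x_1\ar[r]&x_2\ar[d]&x_3\ar[l]\ar[r]&\cdots\\
y_1\ar[u]&y_2\ar[l]\ar[r]&y_3\ar[u]&\cdots\ar[l]
}
$$
Call a mutation \emph{admissible} if its vertex does not lie on two 3-cycles.
Let $\cZ$ be the set of clusters reached from $\Qc$ by admissible mutations.

\begin{thm}[\cite{MOT}]\label{Two}
The $2n-8$ variables of any cluster in $\cZ$ define

(i) a biregular isomorphism from a Zariski open subset of $\F_n$ onto $(\C^*)^{2n-8}$;

(ii) by restriction, a bijection from $\F_n^0$ onto $\R_{>0}^{2n-8}$.
\end{thm}

\noindent
The proof is in Section \ref{ClustSec}.

\section{Friezes as tables of scalar products}

We use the standard bilinear scalar product and the cross product in 3-space over a field.
We write $|X,Y,Z|=X\cdot(Y\times Z)$ for the determinant, and recall that
\begin{align}
X\times(Y\times Z)&=(X\cdot Z)\,Y-(X\cdot Y)\,Z,\label{Triple}\\
(X\times Y)\cdot(Z\times W)&=(X\cdot Z)(Y\cdot W)-(Y\cdot Z)(X\cdot W).\label{Lagr}
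\end{align}

\subsection{Chains of vectors}\label{ChainSec}

A \emph{chain} is a sequence of at least five vectors $E_k$, indexed by an interval of $\Z$,
such that
\begin{equation}\label{Chain}
E_{k-1}\times E_{k+1}=E_k,\qquad E_k\cdot E_{k+3}=1
\end{equation}
whenever the indices lie in the interval. The first relation alone gives
\begin{equation}\label{Det}
E_k\cdot E_{k+1}=0,\qquad
E_k\cdot E_{k+3}=|E_k,E_{k+2},E_{k+4}|=E_{k+1}\cdot E_{k+4}.
\end{equation}
So the second relation in \eqref{Chain} needs to be checked for one $k$ only,
and $E_k,E_{k+2},E_{k+4}$ is always a basis.

A sequence $(W_i)$ with $|W_{i-1},W_i,W_{i+1}|=1$ becomes a chain when
$W_i\times W_{i+1}$ is inserted between $W_i$ and $W_{i+1}$.
Indeed, $(W_{i-1}\times W_i)\times(W_i\times W_{i+1})=W_i$ by \eqref{Triple}.
For instance, the standard basis gives the chain $(e_1,e_3,e_2,e_1,e_3)$.
We say that a chain is \emph{normalized at $s$} if $E_s,\ldots,E_{s+4}$ are these five vectors.

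\begin{lem}\label{AddLem}
Let $E_p,\ldots,E_q$ be a chain, $C$ a vector and $t$ a scalar.
If $d=C\cdot E_{q-1}\neq0$, the chain has a unique extension $E_{q+1}$ with $C\cdot E_{q+1}=t$.
If $d=C\cdot E_{p+1}\neq0$, it has a unique extension $E_{p-1}$ with $C\cdot E_{p-1}=t$.
They are, respectively,
\begin{equation}\label{Add}
E_{q+1}=\frac{t\,E_{q-1}-C\times E_q}{d},
\qquad
E_{p-1}=\frac{t\,E_{p+1}+C\times E_p}{d}.
\end{equation}
\end{lem}

\begin{proof}
We must solve $A\times X=B$ and $C\cdot X=t$, where $(A,B)$ is $(E_{q-1},E_q)$ or
$(E_{p+1},-E_p)$.
By \eqref{Triple}, a solution satisfies $C\times B=tA-dX$, so $X=(tA-C\times B)/d$.
Conversely, this vector has $C\cdot X=t$, and $A\times X=B$ by \eqref{Triple},
since $A\cdot B=0$.
\end{proof}

\subsection{Entries of a frieze}

\begin{prop}\label{GramProp}
Fix $s\in\Z$ and a sequence $(c_k)_{k\in\Z}$.

(i) There is a unique chain $(E_k)_{k\in\Z}$, normalized at $s$, with
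$E_{k-1}\cdot E_{k+4}=c_k$ for all $k$.
Its vectors are polynomial in the $c_k$, and
\begin{equation}\label{Lin}
E_{k+4}=c_kE_{k+2}-c_{k-1}E_k+E_{k-2}.
\end{equation}

(ii) The algebraic 2-frieze exists and is unique.
Its entries, and hence those of every numerical 2-frieze, are
\begin{equation}\label{Gram}
f(r,k)=E_{k-r}\cdot E_{k+r+3}.
\end{equation}
\end{prop}

\begin{proof}
(i) Start from $E_s,\ldots,E_{s+4}$ and apply Lemma \ref{AddLem} with $t=c_k$.
For $k=s+1,s+2,\ldots$ add $E_{k+4}$, taking $C=E_{k-1}$.
For $k=s,s-1,\ldots$ add $E_{k-1}$, taking $C=E_{k+4}$.
At every step $d=1$.

Now write $E_{k+4}=\alpha E_{k+2}-\beta E_k+\gamma E_{k-2}$.
The scalar products with $E_{k-1}$, $E_{k+1}$ and $E_{k+3}$ give
$c_k=\alpha$, $1=\gamma$ and $0=-\beta+\gamma c_{k-1}$.

(ii) Let the $c_k$ be independent variables, and define $f$ by \eqref{Gram}.
Then \eqref{Top} holds by (i), \eqref{Chain} and \eqref{Det}.
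With $p=k-r$ and $q=k+r+3$, the rule \eqref{Rule} is the identity \eqref{Lagr} applied to
$$
E_p\cdot E_q=(E_{p-1}\times E_{p+1})\cdot(E_{q-1}\times E_{q+1}).
$$
Expanding $E_q$ by \eqref{Lin}, we see inductively that $f(r,k)$ has degree exactly $r$
for $r\geq0$. In particular it is not zero.
Hence, from row $2$ on, \eqref{Rule} determines each row from the two above it.
\end{proof}

\subsection{Proof of Theorem \ref{One}}\label{OneSec}

By \eqref{Gram}, rows $n-3$, $n-2$ and $n-1$ consist, respectively, of the numbers
$$
E_{k+3}\cdot E_{k+2n},\qquad E_{k+1}\cdot E_{k+2n},\qquad E_{k-1}\cdot E_{k+2n}
\qquad(k\in\Z).
$$
The vectors $E_{k+3},E_{k+1},E_{k-1}$ form a basis, and their scalar products with $E_k$
are $1,0,0$. Therefore
\begin{equation}\label{Closed}
\text{the frieze is closed of width $n-4$}
\iff
E_{k+2n}=E_k\ \text{ for all $k$}.
\end{equation}
In this case $c_k=E_{k-1}\cdot E_{k+4}$ is $2n$-periodic.
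Since the odd terms of a chain are cross products of the even ones,
the condition on the right says that $V_i=E_{2i+4}$ is $n$-periodic.
By \eqref{Lin} and \eqref{Det}, the three coordinates of $(V_i)$ form a basis of
solutions of \eqref{Recur}. So, for a $2n$-periodic frieze, the condition is $M=\Id$. \qed

\begin{rem}
The vectors $V_i$ are the vertices of the $n$-gon attached to the frieze in \cite{MOT}.
The glide symmetry $f(r,k)=f(n-3-r,\,k+n)$ is the equality
$E_p\cdot E_q=E_q\cdot E_{p+2n}$.
\end{rem}

\section{Cluster coordinates on closed 2-friezes}\label{ClustSec}

We first show that double zig-zags are coordinate systems,
and then that they are the clusters in $\cZ$.

\subsection{Zig-zag coordinates}\label{ZigSec}

A \emph{double zig-zag} is a sequence of integers $z=(z_1,\ldots,z_m)$ with
$|z_{r+1}-z_r|\leq1$. Its \emph{entries} are
$$
u_r=f(r,z_r),\qquad v_r=f(r,z_r+1),\qquad 1\leq r\leq m.
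$$
Let $U_z\subset\F_n$ be the Zariski open set where none of them vanishes.

\begin{prop}\label{ZigProp}
(i) The entries of $z$ define a biregular isomorphism $U_z\to(\C^*)^{2m}$.
Its inverse is given by Laurent polynomials with integer coefficients.

(ii) This isomorphism maps $\F_n^0$ onto $\R_{>0}^{2m}$.
\end{prop}

\begin{proof}
(i) Choose any non-zero values $u_r,v_r$.
Continue the zig-zag into the two rows of $1$'s by setting $z_0=z_1$, $z_{m+1}=z_m$ and
$u_0=v_0=u_{m+1}=v_{m+1}=1$.
By Proposition \ref{GramProp} and \eqref{Closed}, a closed frieze with these entries
is the same as a $2n$-periodic chain, normalized at $z_0$, such that for $0\leq r\leq m+1$
\begin{equation}\label{Pair}
E_p\cdot E_{q-1}=u_r,\quad E_{p+1}\cdot E_q=v_r,
\quad\text{where }[p,q]=I_r:=[z_r-r,\;z_r+r+4].
\end{equation}

On $I_0$ the chain is given by the normalization.
Suppose that it is known on $I_r=[p,q]$.
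The interval $I_{r+1}$ has two more indices, and by Lemma \ref{AddLem}
the two equations \eqref{Pair} for $r+1$ determine the two new vectors, one after the other.
In the table the new vector is underlined, and the other factor is $C$.
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ll|ll}
I_{r+1}&\text{first equation}&d&\text{second equation}&d\\ \hline
{[p,\,q+2]}&E_p\cdot\underline{E_{q+1}}=u_{r+1}&u_r&
E_{p+1}\cdot\underline{E_{q+2}}=v_{r+1}&v_r\\
{[p-1,\,q+1]}&E_p\cdot\underline{E_{q+1}}=v_{r+1}&u_r&
\underline{E_{p-1}}\cdot E_q=u_{r+1}&v_r\\
{[p-2,\,q]}&\underline{E_{p-1}}\cdot E_q=v_{r+1}&v_r&
\underline{E_{p-2}}\cdot E_{q-1}=u_{r+1}&u_r
\end{array}
$$
Thus there is a unique normalized chain on $I_{m+1}$ satisfying \eqref{Pair}.
By \eqref{Add}, its coordinates are Laurent polynomials in the $u_r,v_r$
with integer coefficients.

It remains to close the chain. Write $I_{m+1}=[p,\,p+2n-2]$ and $W_i=E_{p+2i}$
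for $0\leq i<n$. The equations \eqref{Pair} for $r=m+1$ read
$$
|W_{n-2},W_{n-1},W_0|=1,\qquad |W_{n-1},W_0,W_1|=1.
$$
So all consecutive determinants in the $n$-periodic continuation of $(W_i)$ equal $1$.
Inserting cross products, as in Section \ref{ChainSec}, gives a $2n$-periodic extension
of our chain, and there is no other.
The regular map $U_z\to(\C^*)^{2m}$ is therefore bijective,
and the components $c_k=E_{k-1}\cdot E_{k+4}$ of its inverse are Laurent polynomials.

(ii) A frieze in $\F_n^0$ has positive entries on $z$.
Conversely, let all $u_r,v_r$ be positive.
We show by induction on $k$ that $f(r,k)>0$ whenever $1\leq r\leq m$ and $k\geq z_r$.
This is given for $k\leq z_r+1$. For $k\geq z_r+2$, the rule says that
$$
f(r,k-2)\,f(r,k)=f(r,k-1)+f(r-1,k-1)\,f(r+1,k-1).
$$
Since $k-1\geq z_{r\pm1}$, every entry here other than $f(r,k)$ is already known to be
positive or lies in a row of $1$'s. Hence $f(r,k)>0$.
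By periodicity, the frieze belongs to $\F_n^0$.
\end{proof}

\begin{ex}
Take $n=5$, $z_1=0$ and $(u_1,v_1)=(x,y)$.
Starting from $(E_0,\ldots,E_4)=(e_1,e_3,e_2,e_1,e_3)$, formula \eqref{Add} gives
$E_5=(y,1,0)$ and $E_{-1}=(0,1,x)$, and then
$$
E_6=\Big(1,\,-y,\,\frac{1+y}{x}\Big),\qquad
E_{-2}=\Big(\frac{1+x}{y},\,-x,\,1\Big).
$$
The pentagon is $E_{-2},E_0,E_2,E_4,E_6$, and the row $c_0,c_1,\ldots$ is the familiar sequence
$x,\ y,\ \frac{1+y}{x},\ \frac{1+x+y}{xy},\ \frac{1+x}{y},\ldots$
\end{ex}

\subsection{Zig-zags and mutations}

The tori $U_z$ all contain $\F_n^0$, so they have a common field of rational functions.
We regard the entries of the frieze as elements of this field.
By Proposition \ref{ZigProp}, the entries of any double zig-zag generate it freely.

\begin{prop}\label{MutProp}
The clusters in $\cZ$ are exactly the sets of entries of double zig-zags.
\end{prop}

\begin{proof}
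Define a quiver $\Qc_z$ with a \emph{left} vertex $u_r$ at position $(r,z_r)$ and a
\emph{right} vertex $v_r$ at $(r,z_r+1)$, for $1\leq r\leq m$.
Join vertices in neighbouring positions by the following rule:
\emph{horizontal arrows point to the left, diagonal arrows point to the right,
and vertical arrows go from a left vertex to a right vertex.}
Vertical neighbours of the same kind are not joined.
On rows $r$ and $s=r\pm1$ this gives
$$
\xymatrix@R=18pt{
u_r\ar[rd]&v_r\ar[l]&&&u_r\ar[rd]&v_r\ar[l]\ar[rd]&\\
u_s\ar[ru]&v_s\ar[l]&&&&u_s\ar[u]&v_s\ar[l]
}
$$
for $z_s=z_r$ and for $z_s=z_r+1$, respectively.
In particular, $\Qc_0=\Qc$.
The only 3-cycles of $\Qc_z$ are those of the second picture.
Each end of a vertical arrow lies on two of them, so mutation there is not admissible.

Suppose that $u_r$ is not on a vertical arrow, that is, $z_s\geq z_r$ for the
adjacent rows $s$. Put $k=z_r+1$.
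The arrows at $u_r$ are $(r,k)\to u_r$ and $u_r\to(s,k)$.
Rows $0$ and $m+1$ consist of $1$'s, so mutation replaces $u_r$ by
$$
\frac{f(r,k)+f(r-1,k)\,f(r+1,k)}{f(r,k-1)}=f(r,k+1).
$$
Move the vertex to $(r,k+1)$. Its reversed arrows obey our rule, and $(r,k)$ becomes
a left vertex. The mutation also creates the arrows $(r,k)\to(s,k)$.
If $(s,k)$ is a right vertex, this is the vertical arrow that the rule now requires.
If it is a left vertex, this cancels the old vertical arrow.
So the result is the seed of the zig-zag with $z_r$ increased by $1$.
Since mutation is an involution, mutation at a vertex $v_r$ not on a vertical arrow
decreases $z_r$ by $1$.
Thus every cluster in $\cZ$ comes from a double zig-zag.

Conversely, let $z\neq0$. Take the first $r$ for which $|z_r|$ is maximal, and
move $z_r$ one step towards $0$. This gives a double zig-zag $z'$ with $r=1$ or
$z'_{r-1}=z'_r$.
The vertex whose mutation leads from $z'$ to $z$ then lies on no 3-cycle meeting row $r-1$,
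and on at most one meeting row $r+1$. So this mutation is admissible,
and we conclude by induction on $\sum|z_r|$.
\end{proof}

Theorem \ref{Two} follows from Propositions \ref{ZigProp} and \ref{MutProp}.

\end{document}
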